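\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Visible parts of dominated self-affine sets]{Visible parts of dominated self-affine sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
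Rossi proved that if a dominated planar self-affine set satisfies a projection condition, then its visible part has Hausdorff and Assouad dimension $1$ in every direction that is not a limit direction of the cylinders. We give a short and self-contained proof of this theorem by a direct covering argument, without weak tangents. As in the original result, the cylinders may overlap arbitrarily.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^2$ be compact and let $e\in S^1$. A point $x\in E$ is visible in direction $e$ if $x+te\notin E$ for all $t>0$. Such points form the visible part $\vis^e E$. Write $\proj^e$ for the orthogonal projection with kernel $\R e$. By compactness, every line that is parallel to $e$ and meets $E$ contains a visible point, so
\begin{equation}\label{eq:proj}
 \proj^e \vis^e E=\proj^e E.
\end{equation}
Marstrand's theorem \cite{Marstrand} therefore gives $\dimh\vis^eE\geq\min\{1,\dimh E\}$ for almost every $e$, and the visibility conjecture predicted equality. Orponen \cite{Orponen} found the first almost sure upper bound below $2$ that is valid for all compact sets. Recently Orponen and Rutar \cite{OrponenRutar} showed that the best such bound is $3/2$, so the conjecture fails in general.

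The prediction is correct for several families of sets. These include quasicircles \cite{JJMO}, fractal percolation \cite{AJJRS}, and self-similar sets that have interval projections and satisfy the convex open set condition \cite{FalconerFraser}. Self-similar sets with finite rotation groups are treated in \cite{JJSW}, and the affine fractal percolation is studied in \cite{KMP}. For dominated self-affine sets with a projection condition, Rossi \cite{Rossi} proved that $\vis^eE$ has Assouad dimension $1$ unless $e$ is a limit direction of the cylinders.

This paper gives a simpler proof of Rossi's theorem, stated below as Theorem~\ref{thm:main}. The original proof, which is the only earlier one we know, shows that the weak tangents of $E$ are unions of half lines, and covers their visible parts by three semi-monotone graphs. Since visibility does not pass to limits, a further analysis is needed to place the weak tangents of the visible part in these graphs and countably many lines. The conclusion then comes from a theorem that expresses the Assouad dimension through weak tangents. We work with the visible part itself and need none of these steps. Every point of $E$ lies in a long thin cylinder, which extends far to the right or far to the left of the point and hides everything behind it. Locally, two visible points of the same kind cannot be far apart if they are close to a common line of a suitable fixed slope. Counting such lines gives the theorem.

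The use of thin cylinders as screens, and the distinction between left and right, come from \cite[Lemma 3.2 and Proposition 4.1]{Rossi}. The new point is that at a finite scale they reduce the problem to one inequality between two visible points, namely \eqref{eq:shadow}. The way we use that inequality is a discrete form of the classical cone criterion for Lipschitz graphs, see \cite[Chapter 15]{Mattila}. A different direct covering argument was used for self-similar sets in \cite{FalconerFraser}. The angle estimate in Lemma~\ref{lem:directions} is standard, compare \cite[Appendix A]{BPS} and \cite[Lemma 2.1]{KKR}, and so is the iteration over scales in the proof of Theorem~\ref{thm:main}. No result from these works is assumed.

\section{Preliminaries and statement of the main result}

Let $\fii_j(x)=A_jx+c_j$, $j=1,\dots,\kappa$, where the $A_j$ are invertible $2\times2$ matrices with $\|A_j\|<1$. The associated self-affine set is the non-empty compact set $E$ with $E=\bigcup_j\fii_j(E)$. Let $\Sigma=\{1,\dots,\kappa\}^\N$, let $\Sigma^*$ be the set of finite words, and let $\iii|_n$ consist of the first $n$ letters of $\iii$. For a word $\iii=i_1\cdots i_n$ of length $|\iii|=n$, put $A_\iii=A_{i_1}\cdots A_{i_n}$ and $E_\iii=\fii_{i_1}\circ\dots\circ\fii_{i_n}(E)$. The sets $E_\iii$ are called cylinders. For every $p\in E$ there is $\iii\in\Sigma$ with $p\in E_{\iii|_n}$ for all $n$.

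Let $\alpha_1(\iii)\geq\alpha_2(\iii)$ be the lengths of the semiaxes of the ellipse $A_\iii(B(0,1))$, and let $u_\iii\perp w_\iii$ be unit vectors along the longer and the shorter semiaxis. These are eigenvectors of $A_\iii A_\iii^T$, so
\begin{equation}\label{eq:svd}
 |A_\iii^Tv|^2=\alpha_1(\iii)^2(u_\iii\cdot v)^2+\alpha_2(\iii)^2(w_\iii\cdot v)^2\qquad\text{for all }v\in\R^2.
\end{equation}
Put $a=\min_j\alpha_2(j)\in(0,1)$. Taking the maximum and the minimum over $v\in S^1$ in the inequality $|A_j^TA_\iii^Tv|\geq a|A_\iii^Tv|$ gives
\begin{equation}\label{eq:step}
 \alpha_k(\iii j)\geq a\,\alpha_k(\iii)\qquad\text{for }k=1,2.
\end{equation}

Let $\PPP^1$ be the space of lines through the origin, with the angle $\sphericalangle$ as its metric, and let $\langle v\rangle\in\PPP^1$ be the line spanned by $v\neq0$. The orientation of the cylinder $E_\iii$ is $\vartheta_1(\iii)=\langle u_\iii\rangle$. The set $E$ is \emph{dominated} if there are $\tau>1$ and $n_0\in\N$ such that
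\[
 \alpha_1(\iii)>\tau^{|\iii|}\alpha_2(\iii)\qquad\text{whenever }|\iii|\geq n_0.
\]

\begin{lemma}\label{lem:directions}
If $E$ is dominated, then $\vartheta_1(\iii):=\lim_{n\to\infty}\vartheta_1(\iii|_n)$ exists for every $\iii\in\Sigma$. If moreover $\langle e\rangle\notin\vartheta_1(\Sigma)$, then there is $L\geq1$ such that $\sin\sphericalangle(\vartheta_1(\iii),\langle e\rangle)\geq1/L$ for all sufficiently long $\iii\in\Sigma^*$.
\end{lemma}

\begin{proof}
Let $\iii$ be a word of length $n\geq n_0$ and let $j$ be a letter. By \eqref{eq:svd},
\[
 \alpha_1(\iii j)\,|u_{\iii j}\cdot w_\iii|\leq|A_j^TA_\iii^Tw_\iii|\leq|A_\iii^Tw_\iii|=\alpha_2(\iii).
\]
Hence $\sin\sphericalangle(\vartheta_1(\iii j),\vartheta_1(\iii))=|u_{\iii j}\cdot w_\iii|\leq a^{-1}\tau^{-n}$ by \eqref{eq:step} and domination. This bound is summable, so the locally constant maps $\iii\mapsto\vartheta_1(\iii|_n)$ converge uniformly on the compact space $\Sigma$. Their limit is continuous, and so $\vartheta_1(\Sigma)$ is compact. A line $\langle e\rangle$ outside this set has positive distance from it, and uniform convergence gives the second claim.
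\end{proof}

\begin{definition}
A dominated self-affine set $E$ satisfies the \emph{projection condition} if $\vartheta_1(\Sigma)\neq\PPP^1$ and, for each $e\in S^1$ with $\langle e\rangle\notin\vartheta_1(\Sigma)$, the set $\proj^eE_\iii$ is a non-trivial interval for all sufficiently long $\iii\in\Sigma^*$.
\end{definition}

The Assouad dimension $\dima X$ is the infimum of those $s\geq0$ for which there is a constant $C_s$ with the following property: for all $0<\delta<R$, every subset of $X$ of diameter at most $R$ can be covered by at most $C_s(R/\delta)^s$ sets of diameter at most $\delta$. It is never smaller than the Hausdorff dimension $\dimh X$.

\begin{theorem}[{Rossi \cite[Theorem 2.4]{Rossi}}]\label{thm:main}
Let $E$ be a dominated self-affine set that satisfies the projection condition. If $e\in S^1$ and $\langle e\rangle\notin\vartheta_1(\Sigma)$, then
\[
 \dimh\vis^eE=\dima\vis^eE=1.
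\]
\end{theorem}

We first deduce the theorem from the covering estimate of Proposition~\ref{prop:cover}, which is proved in the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $V=\vis^eE$. By \eqref{eq:proj} and the projection condition, $\proj^eV$ contains a non-trivial interval. Thus $1\leq\dimh V\leq\dima V$.

For the upper bound, fix $\lambda>1$. By Proposition~\ref{prop:cover}, there is $R_0>0$ such that every subset of $V$ of diameter at most $R\leq R_0$ is a union of at most $C\lambda$ sets of diameter at most $R/\lambda$. Here $C\geq1$ does not depend on $\lambda$. Define $s$ by $\lambda^s=C\lambda$. Given $0<\delta<R\leq R_0$, let $k$ be the least integer with $\lambda^{-k}R\leq\delta$. Using the proposition $k$ times, we cover any subset of $V$ of diameter at most $R$ by at most
\[
 (C\lambda)^k=\lambda^{ks}\leq\lambda^s(R/\delta)^s
\]
sets of diameter at most $\delta$. Allowing $R>R_0$ only changes the constant, because $V$ is a finite union of sets of diameter at most $R_0$. Hence $\dima V\leq s=1+\log C/\log\lambda$. Now let $\lambda\to\infty$.
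\end{proof}

\section{Cylinders of dominated self-affine sets}

From now on $E$ and $e$ are as in Theorem~\ref{thm:main}. After a rotation we may assume that $e=(0,-1)$. We write points as $z=(z_1,z_2)$ and identify $\proj^ez$ with $z_1$. A point of $E$ is then visible exactly when it is the lowest point of $E$ on its vertical line. Let $L$ be the constant from Lemma~\ref{lem:directions}.

The next lemma says that a cylinder of small thickness $r$ has bounded slope and is much longer than $r$.

\begin{lemma}\label{lem:cylinder}
Suppose that $E$ is not contained in a line. For every $K\geq1$ there is $r_0>0$ such that, if $0<r\leq r_0$, then each $p\in E$ belongs to a cylinder $F_p$ with the following properties:
\begin{enumerate}
 \item\label{it:long} $\proj^eF_p$ is an interval of length at least $2Kr$,
 \item\label{it:thin} $|z_2-p_2|\leq L|z_1-p_1|+r$ for all $z\in F_p$.
\end{enumerate}
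\end{lemma}

\begin{proof}
Put $D=\diam E$. The convex hull of $E$ contains a disc of some diameter $d>0$. By Lemma~\ref{lem:directions} and the projection condition, there is $n_1>n_0$ such that, whenever $|\iii|\geq n_1$, the vector $u_\iii=(u_1,u_2)$ satisfies $|u_1|\geq1/L$ and $\proj^eE_\iii$ is an interval.

Consider such a word $\iii$. The convex hull of $E_\iii$ contains a segment of length $d\alpha_1(\iii)$ parallel to $u_\iii$, and it projects onto the interval $\proj^eE_\iii$. Thus
\begin{equation}\label{eq:long}
 \diam(\proj^eE_\iii)\geq d\alpha_1(\iii)/L.
\end{equation}
If $p,z\in E_\iii$, then $z-p\in A_\iii(B(0,D))$, where the ball is closed, so $|(z-p)\cdot w_\iii|\leq D\alpha_2(\iii)$. Since $w_\iii=\pm(-u_2,u_1)$, this gives
\begin{equation}\label{eq:thin}
 |z_2-p_2|\leq L|z_1-p_1|+LD\alpha_2(\iii).
\end{equation}

Now fix $p\in E$ and choose $\iii\in\Sigma$ so that $p\in E_{\iii|_n}$ for all $n$. Let $n\geq1$ be the least integer with $LD\alpha_2(\iii|_n)\leq r$, and put $F_p=E_{\iii|_n}$. By \eqref{eq:step} we have $a^n\leq r/(LD)$. So if $r$ is small enough, independently of $p$, then
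\begin{equation}\label{eq:large}
 n\geq n_1\qquad\text{and}\qquad ad\,\tau^n\geq2KL^2D.
\end{equation}
Property \eqref{it:thin} follows from \eqref{eq:thin}. The minimality of $n$ and \eqref{eq:step} give $LD\alpha_2(\iii|_n)>ar$. By \eqref{eq:long} and domination, the interval $\proj^eF_p$ therefore has length at least
\[
 d\tau^n\alpha_2(\iii|_n)/L\geq ad\,\tau^nr/(L^2D)\geq2Kr.\qedhere
\]
\end{proof}

\section{Proof of the covering estimate}

\begin{proposition}\label{prop:cover}
There is a constant $C\geq1$ with the following property. For every $\lambda\geq1$ there is $R_0>0$ such that, if $0<R\leq R_0$, then every $U\subset\vis^eE$ of diameter at most $R$ is a union of at most $C\lambda$ sets of diameter at most $R/\lambda$.
\end{proposition}

\begin{proof}
If $E$ is contained in a line, then $C=2$ works. Otherwise, put $K=(2L+5)\lambda$, take $R_0=r_0$ from Lemma~\ref{lem:cylinder}, and apply that lemma with $r=R/K$. For each $p\in U$, the interval $\proj^eF_p$ contains $p_1$ and has length at least $2R$. Hence $U=U^+\cup U^-$, where
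\[
 U^+=\{p\in U:[p_1,p_1+R]\subset\proj^eF_p\},\qquad
 U^-=\{p\in U:[p_1-R,p_1]\subset\proj^eF_p\}.
\]

Let $p,q\in U^+$, labelled so that $p_1\leq q_1$. Since $q_1\leq p_1+R$, there is $z\in F_p$ with $z_1=q_1$. Since $q$ is visible, $q_2\leq z_2$. Part \eqref{it:thin} of Lemma~\ref{lem:cylinder} now gives
\begin{equation}\label{eq:shadow}
 q_2-p_2\leq L(q_1-p_1)+r.
\end{equation}
In terms of the linear function $g(x)=(L+1)x_1-x_2$, this reads $q_1-p_1\leq g(q)-g(p)+r$. So if $|g(q)-g(p)|\leq r$, then $0\leq q_1-p_1\leq2r$ and $|q_2-p_2|\leq2(L+1)r+r$, and therefore
\[
 |q-p|\leq(2L+5)r=R/\lambda.
\]
In other words, $U^+\cap g^{-1}(I)$ has diameter at most $R/\lambda$ for every interval $I$ of length $r$.

The function $g$ is $(L+2)$-Lipschitz, so $g(U^+)$ has diameter at most $(L+2)Kr$ and can be covered by at most $(L+3)K$ intervals of length $r$. Thus $U^+$ is a union of at most $(L+3)K$ sets of diameter at most $R/\lambda$. Reflecting in the vertical axis shows the same for $U^-$. The claim follows with $C=2(L+3)(2L+5)$.
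\end{proof}

\section{Final remarks}

The proof of Theorem~\ref{thm:main} is now complete. It used the projection condition only in the given direction $e$. Self-affinity entered the upper bound only through Lemma~\ref{lem:cylinder}. Hence $\dima\vis^eE\leq1$ for any compact set $E$ that has subsets $F_p$ as in that lemma, for some fixed $L$. The restriction on $e$ in the theorem cannot be removed, as the carpet in \cite[Example 5.1]{Rossi} shows.

Because the argument is effective, it also shows that the covering numbers of the visible part exceed those of a line segment by at most a power of a logarithm.

\begin{corollary}
Let $E$ and $e$ be as in Theorem~\ref{thm:main}. There are $C,t>0$ and $R_1\in(0,1)$ such that, for all $0<\delta<R\leq R_1$, every subset of $\vis^eE$ of diameter at most $R$ can be covered by at most
\[
 C\,\frac R\delta\Bigl(\frac{\log\delta}{\log R}\Bigr)^t
\]
sets of diameter at most $\delta$.
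\end{corollary}

\begin{proof}
We may assume that $E$ is not contained in a line. Define $\beta>0$ by $\tau=a^{-2\beta}$. In the proof of Proposition~\ref{prop:cover}, Lemma~\ref{lem:cylinder} is applied with $K=(2L+5)\lambda$ and $r\leq R$. The integer $n$ in the proof of the lemma then satisfies $a^n\leq R/(LD)$, that is, $\tau^n\geq(LD/R)^{2\beta}$. So there is $R_1\in(0,1)$ such that \eqref{eq:large}, and with it the conclusion of the proposition, holds whenever $R\leq R_1$ and $1\leq\lambda\leq R^{-\beta}$.

We may therefore iterate the proposition along the scales $\rho_j=\max\{R^{(1+\beta)^j},\delta\}$, $j\geq0$, taking $\lambda=\rho_j/\rho_{j+1}$ at step $j$. We have $\rho_k=\delta$ for
\[
 k=\Bigl\lceil\frac{\log(\log\delta/\log R)}{\log(1+\beta)}\Bigr\rceil,
\]
and the resulting cover has at most $C^kR/\delta$ elements. This is the claim with $t=\log C/\log(1+\beta)$.
\end{proof}

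\begin{thebibliography}{99}

\bibitem{AJJRS}
I.~Arhosalo, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, M.~Rams, and P.~Shmerkin.
Visible parts of fractal percolation.
{\em Proc. Edinb. Math. Soc. (2)}, 55(2):311--331, 2012.

\bibitem{BPS}
J.~Bochi, R.~Potrie, and A.~Sambarino.
Anosov representations and dominated splittings.
{\em J. Eur. Math. Soc.}, 21:3343--3414, 2019.

\bibitem{FalconerFraser}
K.~J. Falconer and J.~M. Fraser.
The visible part of plane self-similar sets.
{\em Proc. Amer. Math. Soc.}, 141(1):269--278, 2013.

\bibitem{JJMO}
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, P.~MacManus, and T.~C. O'Neil.
Visible parts and dimensions.
{\em Nonlinearity}, 16(3):803--818, 2003.

\bibitem{JJSW}
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, V.~Suomala, and M.~Wu.
On dimensions of visible parts of self-similar sets with finite rotation groups.
arXiv:2101.01017, 2021.

\bibitem{KKR}
A.~K\"aenm\"aki, H.~Koivusalo, and E.~Rossi.
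Self-affine sets with fibred tangents.
{\em Ergodic Theory Dynam. Systems}, 37(6):1915--1934, 2017.

\bibitem{KMP}
E.~Kuure, M.~Myllyoja, and A.~Py\"or\"al\"a.
Visible parts and projections of the affine fractal percolation.
arXiv:2610.21768, 2026.

\bibitem{Marstrand}
J.~M. Marstrand.
Some fundamental geometrical properties of plane sets of fractional dimensions.
{\em Proc. Lond. Math. Soc. (3)}, 4:257--302, 1954.

\bibitem{Mattila}
P.~Mattila.
{\em Geometry of sets and measures in Euclidean spaces}.
Cambridge University Press, Cambridge, 1995.

\bibitem{Orponen}
T.~Orponen.
On the dimension of visible parts.
{\em J. Eur. Math. Soc.}, 25:1969--1983, 2023.

\bibitem{OrponenRutar}
T.~Orponen and A.~Rutar.
Visibility problem in the plane.
arXiv:2606.06965, 2026.

\bibitem{Rossi}
E.~Rossi.
Visible part of dominated self-affine sets in the plane.
{\em Ann. Fenn. Math.}, 46, 2021. arXiv:2009.08654.

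\end{thebibliography}

\end{document}
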